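\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dH}{d_{\mathsf H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}

\title{Optimal concentration of the empirical level sets of Tukey depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hausdorff distance between the empirical and population level sets of Tukey depth at level $\alpha$, for $n$ observations in $\R^d$. Under the hypotheses of Brunel's concentration theorem, we reduce his bound by a factor $\sqrt{\alpha\log(e/\alpha)}$ and show that the result is minimax optimal up to a factor $\sqrt{\log(e/\alpha)}$. For log-concave measures, we remove those hypotheses and cover every level up to the maximal depth, with absolute constants and matching lower bounds for $d\ge3$. For $\alpha\le1/3$, the minimax rate is $\sqrt{d\log(e+d^{-1}\log(1/\alpha))/(n\alpha)}$. At distance $\Delta\geq\sqrt{d/n}$ from the maximal depth it is $\sqrt{d/(n\Delta)}$, and for the Tukey median it is $(d/n)^{1/4}$.
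\end{abstract}

\section{Preliminaries and notation}

\subsection{Preliminary}

The halfspace depth of Tukey \cite{Tukey} ranks a point by the least mass that a halfspace containing it must carry. Its upper level sets serve as multivariate quantile regions, and the deepest points are the Tukey medians. In convex geometry these sets are known as floating bodies \cite{NSW}. We ask how accurately the level set at level $\alpha$ can be recovered from $n$ independent observations.

Our starting point is the main theorem of Brunel \cite{Brunel}. Suppose that the level set lies between concentric balls of radii $r$ and $R$. Suppose also that the marginal distribution functions are continuous, with slope at least $L$, within distance $\varepsilon<r$ of their $(1-\alpha)$-quantiles. Then, for $n$ large enough and with probability $1-e^{-t}$, the Hausdorff error of the empirical level set is at most a constant multiple of
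\begin{equation}\label{old}
\frac{1+\varepsilon/r}{1-\varepsilon/r}\cdot\frac{R}{rL}\sqrt{\frac{d+t}{n}}.
\end{equation}
This bound deteriorates at both ends of the range of levels. The slope $L\le\alpha/\varepsilon$ is small when $\alpha$ is small, and $r$ typically vanishes as $\alpha$ approaches the maximal depth.

Since then, Anderson and Rademacher \cite{AR} have bounded the sample complexity for symmetric log-concave laws, and Ben-Eliezer, Mikulincer and Zadik \cite{BMZ} have studied private estimation under hypotheses similar to Brunel's. Ilienko, Molchanov and Turin \cite{IMT} proved laws of the iterated logarithm for a fixed measure and level. For the Tukey median, the rate $\sqrt{d/n}$ is known for elliptical laws \cite{CGR}, with a refinement in \cite{MS}, and root-$n$ asymptotics are known under nondegeneracy conditions \cite{Masse}. To our knowledge, the optimal dependence on the level was not known, nor was any sharp uniform rate near the maximal depth without symmetry.

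We first sharpen \eqref{old} under weaker hypotheses (Theorem \ref{T1}). Our main result, Theorem \ref{T2}, treats all log-concave measures at all levels, with no reference to $r,R,L$ or $\varepsilon$. Theorem \ref{T3} gives the lower bounds. In particular, it shows that the factor $R/r$ in \eqref{old} is necessary.

Several ideas come from elsewhere. Near the maximal depth we tilt hyperplanes, a device that goes back to Dupin, and obtain a quantitative form of the strict convexity of floating bodies \cite{SW}. At small levels we count halfspaces by a packing argument modelled on the cap coverings of B\'ar\'any and Larman \cite{BL}. Pafis \cite{Pafis} recently extended such coverings to log-concave measures, with constants depending on $d$. Here we need absolute constants, and we get them by packing affine functions and using the slicing theorem \cite{KL}. The lower bounds use Fano's inequality and Ingster's chi-square method \cite{IS}, with perturbations along a hidden direction in the spirit of \cite{DKS}.

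Throughout, $d\ge2$, and $X,X_1,\dots,X_n$ are i.i.d.\ with law $\mu$ on $\R^d$ and empirical measure $\mu_n$. We write $\mu(F)=\int F\,d\mu$ and $\mu(g\ge s)=\mu(\{g\ge s\})$. Halfspaces and balls $B(a,r)$ are closed, $\dH$ is the Hausdorff distance, and $\gamma$ is the standard Gaussian measure. The letters $c,C$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$. Section \ref{S2} concerns the geometry of the level sets, Section \ref{S3} states the theorems, and Section \ref{S4} contains all proofs.

\subsection{Definitions}

For a probability measure $\nu$, set
\[
D_\nu(x)=\inf_{H\ni x}\nu(H),\qquad G_\nu(\beta)=\{D_\nu\ge\beta\},\qquad \alpha^*_\nu=\max D_\nu,
\]
where $H$ ranges over halfspaces. We call $H$ \emph{minimal at $x$} if $x\in\partial H$ and $\nu(H)=D_\nu(x)$. Given $\alpha\in(0,1)$, we compare
\[
G_\mu=G_\mu(\alpha)\qquad\text{and}\qquad \hat G=G_{\mu_n}\big(\min(\alpha,\alpha^*_{\mu_n})\big).
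\]
Thus $\hat G$ is the usual empirical level set if that set is nonempty, and the set of empirical medians otherwise. For $u\ne0$, let $q_u=\sup\{s:\PP[\ip uX\ge s]\ge\alpha\}$.

A measure is \emph{log-concave} if it has a log-concave density, and \emph{isotropic} if it is centered with identity covariance. We write $\mathcal L_d$ for the class of log-concave laws on $\R^d$ whose covariance has operator norm at most $1$. Finally,
\[
\Gamma(\alpha)=d\log\Big(e+\frac{\log(1/\alpha)}{d}\Big).
\]
Note that $\Gamma(\alpha)\asymp d$ for all $\alpha\ge e^{-d}$.

\section{Tukey depth level sets}\label{S2}

We use two known facts. For every probability measure \cite[Lemma 1]{Brunel},
\begin{equation}\label{rep}
G_\mu=\{x:\ip ux\le q_u\text{ for all unit }u\}.
\end{equation}
If $\mu$ is even and log-concave and $\alpha<1/2$, then all these constraints are active, by a theorem of Meyer and Reisner \cite{MR} extended to measures by Bobkov \cite[Section 6]{Bobkov}:
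\begin{equation}\label{dupin}
\max_{x\in G_\mu}\ip ux=q_u\quad\text{for all }u\neq0.
\end{equation}
The next result needs no symmetry. It takes the place of the inner ball in Brunel's argument.

\begin{proposition}\label{P}
Let $\mu$ be log-concave with covariance $\Sigma$. For $1/100\le\beta\le\alpha^*_\mu$,
\[
\operatorname{diam}G_\mu(\beta)\le C\|\Sigma\|^{1/2}\sqrt{\alpha_\mu^*-\beta}.
\]
In particular, $\mu$ has a unique Tukey median $m_\mu$. Moreover, for $\beta<\beta'\le\alpha^*_\mu$,
\[
\dH\big(G_\mu(\beta),G_\mu(\beta')\big)\le C\|\Sigma\|^{1/2}\frac{\beta'-\beta}{\sqrt{\alpha_\mu^*-\beta}}.
\]
\end{proposition}

\section{Concentration of the empirical Tukey depth level sets}\label{S3}

Let $L>0$ and $0<\varepsilon<r\le R$. The hypotheses of \cite{Brunel} imply the following two.

\begin{assumption}\label{A1}
For all unit $u$ and $s\in(0,\varepsilon]$,
\[
\PP[\ip uX\ge q_u+s]\le\alpha-Ls\quad\text{and}\quad\PP[\ip uX\ge q_u-s]\ge\alpha+Ls.
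\]
\end{assumption}

\begin{assumption}\label{A2}
$B(a,r)\subseteq G_\mu\subseteq B(a,R)$ for some $a\in\R^d$.
\end{assumption}

\begin{theorem}\label{T1}
Let $\mu$ satisfy Assumptions \ref{A1} and \ref{A2}, let $t\ge1$, and suppose that
\[
z:=\frac CL\sqrt{\frac{\alpha\,(d\log(e/\alpha)+t)}{n}}\le\varepsilon .
\]
Then $\dH(\hat G,G_\mu)\le zR/r$ with probability at least $1-e^{-t}$.
\end{theorem}

This follows quickly from \eqref{rep} and a known relative approximation theorem. It is still not sharp for log-concave laws. If one marginal is standard exponential, then $L\le\alpha$. The bound \eqref{old} is then at least of order $\alpha^{-1}\sqrt{d/n}$, and that of Theorem \ref{T1} is at least of order $\sqrt{d\log(1/\alpha)/(n\alpha)}$. Our main theorem improves on both and needs neither assumption.

\begin{theorem}\label{T2}
Let $\mu$ be log-concave with covariance $\Sigma$. Let $\alpha\in(0,\alpha^*_\mu]$ and $t\ge1$, and suppose that
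\[
\eta:=\sqrt{\frac{\Gamma(\alpha)+t}{n\alpha}}\le c .
\]
Then, with probability at least $1-e^{-t}$,
\[
\dH(\hat G,G_\mu)\le C\|\Sigma\|^{1/2}\frac{\eta}{\sqrt{\alpha^*_\mu-\alpha+\eta}}.
\]
\end{theorem}

Since $\alpha_\mu^*\ge1/e$, the bound is $C\|\Sigma\|^{1/2}\eta$ for all $\alpha\le1/3$. Taking $\alpha=\alpha_\mu^*$ gives the following.

\begin{corollary}\label{C1}
Let $\mu$ be log-concave with covariance $\Sigma$, let $t\geq 1$ and $n\ge C(d+t)$. With probability at least $1-e^{-t}$, every empirical Tukey median $\hat m$ satisfies
\[
|\hat m-m_\mu|\le C\|\Sigma\|^{1/2}\Big(\frac{d+t}n\Big)^{1/4}.
\]
\end{corollary}

For the lower bounds, say that the \emph{risk over a class is at least $s$} if, for every estimator, some $\mu$ in the class makes the error at least $s$ with probability at least $1/4$.

\begin{theorem}\label{T3}
There is an absolute constant $\alpha_0\in(1/3,1/2)$ such that the following hold for all $n\ge d\ge3$.
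\begin{enumerate}
\item[(i)] If $\alpha\le1/3$ and $n\alpha\ge\Gamma(\alpha)$, the Hausdorff risk for $G_\mu$ over $\mathcal L_d$ is at least $c\sqrt{\Gamma(\alpha)/(n\alpha)}$.
\item[(ii)] If $\alpha=\alpha_0$ and $0\le\Delta\le c$, the Hausdorff risk for $G_\mu$ over $\{\mu\in\mathcal L_d:\alpha_\mu^*\ge\alpha+\Delta\}$ is at least $c\eta/\sqrt{\Delta+\eta}$, where $\eta=\sqrt{d/n}$.
\item[(iii)] The Euclidean risk for $m_\mu$ over $\mathcal L_d$ is at least $c(d/n)^{1/4}$.
\item[(iv)] If $\alpha\le\alpha_0$ and $\rho\ge C$, there are $L,\varepsilon,r,R$ with $R/r=\rho$ such that, whenever $n\alpha\ge C\rho^4d$, the Hausdorff risk for $G_\mu$ under Assumptions \ref{A1} and \ref{A2} is at least
\[
c\,\frac{R}{rL}\sqrt{\frac{\alpha d}n}.
\]
The same is true under the original hypotheses of \cite{Brunel}.
\end{enumerate}
\end{theorem}

\begin{remark}
By (i)--(iii), Theorem \ref{T2} and Corollary \ref{C1} are sharp, up to absolute constants, in $n$, $d$, $\alpha$ and $\alpha^*_\mu-\alpha$. No logarithm appears as long as $\alpha\ge e^{-d}$, and an iterated logarithm is unavoidable for much smaller levels. These are worst-case statements, and a particular measure may do better.
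\end{remark}

\begin{remark}
By (iv), Theorem \ref{T1} is optimal at each fixed level $\alpha\le\alpha_0$. As $\alpha\to0$, a factor $\sqrt{\log(e/\alpha)}$ separates it from (iv), and we do not close that gap. We also prove no lower bounds for $d=2$.
\end{remark}

\section{Proofs}\label{S4}

We use the following published results.
\begin{enumerate}
\item[(F1)] (Pr\'ekopa.) Log-concavity is preserved by affine images, convolution, and restriction to convex sets. The distribution and survival functions of a real log-concave variable are log-concave. Hence $D_\mu$, an infimum of such functions, is log-concave when $\mu$ is.
\item[(F2)] \cite[Section 5]{LV} If $Y$ is real and log-concave, its density is at most $(\operatorname{Var}Y)^{-1/2}$, $\PP[Y\ge\E Y]\ge1/e$, and $\PP[|Y|>s\|Y\|_2]\le e^{1-s}$ for $s>0$. Consequently, $\E|Y|^m\le m!\,(C\E|Y|)^m$ for $m\ge1$.
\item[(F3)] \cite[Theorem 2]{KS} An isotropic log-concave density on $\R^2$ is at most $Ce^{-c|x|}$.
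\item[(F4)] \cite{KL} A log-concave density $p$ on $\R^d$ with covariance $\Sigma$ satisfies $(\sup p)\sqrt{\det\Sigma}\le C^d$.
\item[(F5)] \cite{LLS} Let $p,\theta\in(0,1)$ and $np\theta^2\ge C(d\log(e/p)+t)$. For any $\mu$, with probability at least $1-e^{-t}$, all halfspaces satisfy $|\mu_n(H)-\mu(H)|\le\theta\max(\mu(H),p)$. In particular, $\sup|D_{\mu_n}-D_\mu|\le C\sqrt{(d+t)/n}$ with that probability.
\end{enumerate}

\subsection{Preliminary lemmas in convex geometry}

In this subsection and the next, $\mu$ is isotropic and log-concave, $D=D_\mu$, and $\phi=-\log D$, which is convex. By (F2),
\begin{equation}\label{basic}
D(0)\ge1/e,\qquad D\text{ is $1$-Lipschitz},\qquad |x|\le1+\phi(x).
\end{equation}

\begin{lemma}\label{Lmid}
If $x,y\in G_\mu(\beta)$, with $\beta\ge1/4$ and $h=|x-y|/2\le1/16$, then $D(\frac{x+y}2)\ge\beta+ch^2$.
\end{lemma}

\begin{proof}
Let $H$ be a halfspace whose boundary contains the midpoint. Project onto a plane containing $x-y$ and the normal of $H$. This preserves isotropy and does not decrease depths. Choose orthonormal coordinates $(s_1,s_2)$ centered at the midpoint, with $H=\{s_2\ge0\}$, $x=(x_1,x_2)=-y$ and $x_1\ge0$. By (F3) and \eqref{basic}, the planar density $f$ is at most $Ce^{-c|s|}$.

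Also $f\ge c$ on $B(0,1/8)$. Indeed, a point $p$ of this disc has depth at least $1/8$, and it lies on the boundary of a halfplane on which $f\le f(p)$ almost everywhere. Thus $1/8\le\int\min(f(p),Ce^{-c|s|})\,ds$.

Let $\tau=c'h$, with $c'\le1$ to be chosen. If $|x_2|\ge\tau h/4$, then $\{s_2\ge\tau h/4\}$ contains $x$ or $y$, so $\mu(H)\ge\beta+c\tau h$. Otherwise $x_1\ge3h/4$. With $b=\tau h/2$, we then have $x\in\{s_2\ge b-\tau s_1\}$ and $y\in\{s_2\ge b+\tau s_1\}$. Adding the masses of these two halfplanes gives
\begin{equation}\label{tilt}
2\beta\le2\mu(s_2\ge b)+\int_0^\infty\big(I(-\rho)-I(\rho)\big)d\rho,\qquad I(\rho)=\int_{|s_1|\ge|\rho|/\tau}f(s_1,b+\rho)\,ds_1.
\end{equation}
Clearly $I(\pm\rho)\le Ce^{-c\rho/\tau}$. For $0<\rho\le1/48$, put $\lambda=2\rho/(\rho+1/16)\le1/2$. By log-concavity,
\[
f\big((1-\lambda)s_1,b+\rho\big)\ge f(s_1,b-\rho)^{1-\lambda}f(0,b+1/16)^\lambda\ge e^{-C\rho}f(s_1,b-\rho).
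\]
Integrating over $|s_1|\ge\rho/\tau$ yields
\[
I(-\rho)\le(1+C\rho)\int_{|s_1|\ge(1-\lambda)\rho/\tau}f(s_1,b+\rho)\,ds_1\le I(\rho)+C\rho e^{-c\rho/\tau}.
\]
The bound $I(-\rho)\le I(\rho)+C\rho e^{-c\rho/\tau}$ is trivial for $\rho>1/48$. So the integral in \eqref{tilt} is at most $C\tau^2$, and $\mu(H)\ge\beta+c\tau h-C\tau^2$. Take $c'$ small.
\end{proof}

For a halfspace $H$ of mass $p\in(0,1/2]$, let $g_H$ be the affine function such that $H=\{g_H\ge1\}$ and the density of $g_H(X)$ at $1$ equals $p$.

\begin{lemma}\label{Lnorm}
\begin{enumerate}
\item[(i)] We have $\mu(g_H\ge s)\le pe^{1-s}$ for all $s$, and $\mu((g_H)_+)\le ep$. The density of $g_H(X)$ is at most $ep$ on $[0,\infty)$.
\item[(ii)] Let $0<D(y)\le1/6$ and $w\in\partial\phi(y)$. Then $|w|\ge1/4$, and $1+\ip w{\cdot-y}$ is a convex combination of functions $g_H$ with $H$ minimal at $y$.
\end{enumerate}
\end{lemma}

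\begin{proof}
Let $f,F,S$ be the density, distribution function and survival function of $g_H(X)$. The concave function $\log S$ has slope $-1$ at $1$, which gives the first two bounds. On $[0,1]$ we have $f\le S\le ep$, since $f/S$ is nondecreasing. On $[1,\infty)$ we have $f\le f/F\le f(1)/F(1)\le2p$, since $f/F$ is nonincreasing.

For (ii), \eqref{basic} gives $1\ge\phi(0)\ge\phi(y)-|w|(1+\phi(y))$, so $|w|\ge1/4$. Near $y$, the function $\phi$ is the maximum over unit $u$ of the differentiable convex functions $\phi_u(x)=-\log\PP[\ip u{X-x}\ge0]$, which depend continuously on $u$. Hence $\partial\phi(y)$ is the convex hull of the gradients $\nabla\phi_u(y)$ of the maximizers \cite[Chapter D]{HL}. These are the vectors $\nabla g_H$ with $H$ minimal at $y$.
\end{proof}

For a set $A$ of positive mass, $\|h\|_A=\E[\,|h(X)|\mid X\in A]$ is a norm on the $(d+1)$-dimensional space of affine functions. We abbreviate $\|h\|_{\{g\ge0\}}$ to $\|h\|_g$.

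\begin{lemma}\label{Lover}
If $K$ is convex, $E\subseteq K$ and $\mu(E)\ge p\mu(K)>0$, then $p\|h\|_E\le\|h\|_K\le C(p)\|h\|_E$ for all affine $h$.
\end{lemma}

\begin{proof}
The first inequality is clear. Let $Y$ have the law of $h(X)$ given $X\in K$, and put $a=2\|h\|_E$. By Markov's inequality, $\PP[|Y|\le a]\ge p/2$. By (F2), the standard deviation $\sigma$ of $Y$ is at most $4a/p$. By Chebyshev's inequality, $|\E Y|\le a+\sigma\sqrt{2/p}$.
\end{proof}

Fix $0<\beta\le1/25$, and let $\mathcal K_\beta$ be the set of affine $g$ with $\mu(g\ge1)\ge\beta$ and $\mu(g_+)\le18\beta$. Such a $g$ is not constant, and $\mu(g\ge1/2)\le36\beta$. By log-concavity of its survival function,
\begin{equation}\label{back}
\mu(g\ge-s)\le36^{2+2s}\beta\qquad(s\ge0).
\end{equation}
If $\beta\le D(y)\le2\beta$, set
\[
\mathcal K(y)=\{g\text{ affine}:g(y)=1,\ \mu(g_+)\le9D(y)\}.
\]
This is a convex subset of $\mathcal K_\beta$. By Lemma \ref{Lnorm}, it contains $g_H$ whenever $y\in\partial H$ and $\mu(H)\le3D(y)$. It therefore also contains $1+\ip w{\cdot-y}$ for every $w\in\partial\phi(y)$.

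\begin{lemma}\label{Lloc}
There is an absolute constant $c_0\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] Let $g\in\mathcal K_\beta$, and let $k$ be affine with $\|k-g\|_g\le c_0$. Then $\mu(|k|\le73)\ge\beta/2$ and $\|\cdot\|_g\asymp\|\cdot\|_{\{k\ge1/2\}}$.
\item[(ii)] If $g,g'\in\mathcal K(y)$, then $\|\cdot\|_g\asymp\|\cdot\|_{g'}$ and $\|g-g'\|_g\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{back} and Markov's inequality, $\mu(g\ge0,|k-g|\ge1/4)\le\beta/2000$ if $c_0$ is small. Also $\mu(g>72)\le\beta/4$. So the set $E=\{1\le g\le72,\ |k-g|\le1/2\}$ has mass at least $\beta/2$.

Let $p$ be the log-concave density of the image under $g$ of the restriction of $\mu$ to $\{k\ge1/2\}$. By the above, $p(s_0)\le\beta/500$ for some $s_0\in[0,1/4]$, and $p(s_1)\ge\beta/142$ for some $s_1\in[1,72]$. Hence $p(s)\le p(s_0)e^{(s-s_0)/72}$ for $s\le s_0$. It follows that $\mu(k\ge1/2,g<0)\le\beta$, and so $\mu(k\ge1/2)\le C\beta$. Apply Lemma \ref{Lover} to $E\subseteq\{g\ge0\}$ and to $E\subseteq\{k\ge1/2\}$.

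(ii) The function $g''=(35g+g')/36$ equals $1$ at $y$, so $\mu(g''\ge1)\ge D(y)$. By Markov's inequality, the set $E=\{g''\ge1,\ g\le36,\ g'\le36\}$ has mass at least $D(y)/2$. On $E$ we have $0\le g\le36$ and $-1224\le g'\le36$. Lemma \ref{Lover} and \eqref{back} give
\[
\|\cdot\|_g\asymp\|\cdot\|_E\asymp\|\cdot\|_{\{g'\ge-1224\}}\asymp\|\cdot\|_{g'},
\]
and $\|g-g'\|_E\le1260$.
\end{proof}

\begin{lemma}\label{Ldet}
Let $A$ be convex with $\mu(A)\ge e^{-\ell}$, and let $\Sigma_A$ be the covariance of $\mu(\cdot\mid A)$. Then
\[
\sqrt{\det(I+\Sigma_A)}\le\big(C(1+\ell/d)\big)^d.
\]
\end{lemma}

\begin{proof}
Let $f$ and $p$ be the densities of $\mu*\gamma$ and $\mu(\cdot\mid A)*\gamma$, so that $p\le e^\ell f$. Let $m=f(x_0)$ be the maximum of $f$. Since $f$ has covariance $2I$, its entropy is at most $\frac d2\log(4\pi e)$, so $m\ge(4\pi e)^{-d/2}$. From $\sqrt{mf(x)}\le f(\frac{x+x_0}2)$ we get $\int\sqrt{mf}\le2^d$.

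Put $s=2(\ell+d+1)$ and $U=\{f\ge me^{-s}\}$. Then
\[
\int_{U^c}p\le e^{\ell-s/2}\int\sqrt{mf}\le\frac12.
\]
On $x_0+\frac ds(U-x_0)$ we have $f\ge me^{-d}$, so $U$ has volume at most $(es/d)^d/m$. Thus $\sup p\ge(C(1+\ell/d))^{-d}$. Apply (F4) to $p$, whose covariance is $I+\Sigma_A$.
\end{proof}

For $M\ge1$, let $\mathcal F(\beta,M)$ be the set of functions $g_H$ for which some $y\in\partial H$ satisfies
\[
\beta\le D(y)\le2\beta,\qquad\mu(H)\le3D(y),\qquad\partial\phi(y)\cap B(0,M)\ne\emptyset.
\]
Only one subgradient is required to be small. The gradient of $g_H$ itself may be much larger than $M$.

\begin{lemma}\label{Lcell}
The set $\mathcal F(\beta,M)$ can be partitioned into $N$ cells, with $\log N\le C(\Gamma(\beta)+d\log M)$, such that $\|\cdot\|_g\asymp\|\cdot\|_{g'}$ and $\|g-g'\|_g\le C$ whenever $g,g'$ lie in the same cell.
\end{lemma}

\begin{proof}
Put $\ell=\log(1/\beta)$, and measure volume in the coordinates $(h(0),\nabla h)$. For $g\in\mathcal K_\beta$ with $|\nabla g|\le M$, let
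\[
\mathcal B_g=\{g+h:\|h\|_g\le c_0,\ |\nabla h|\le1\}.
\]
Let $b$ and $\Sigma_g$ be the mean and covariance of $\mu(\cdot\mid g\ge0)$. Then $g+h\in\mathcal B_g$ as soon as $|h(b)|\le c_0/2$ and $|(I+\Sigma_g)^{1/2}\nabla h|\le c_0/2$. By Lemma \ref{Ldet}, $\mathcal B_g$ has volume at least $(C(1+\ell/d))^{-d}v_d$, where $v_d$ is the volume of the unit ball of $\R^d$.

Every $k\in\mathcal B_g$ has $|\nabla k|\le2M$. By (F2), $|k-k(0)|\le CM\ell$ outside a set of mass $\beta/4$. Lemma \ref{Lloc}(i) then gives $|k(0)|\le CM\ell$. So all the sets $\mathcal B_g$ lie in one set of volume $CM\ell(2M)^dv_d$. A maximal disjoint family $\mathcal B_{g_1},\dots,\mathcal B_{g_N}$ therefore has
\[
N\le CM\ell\,\big(CM(1+\ell/d)\big)^d.
\]
Since $\log\ell\le C\Gamma(\beta)$, this is the required bound.

Now let $g\in\mathcal F(\beta,M)$, with associated point $y$. Take $w\in\partial\phi(y)$ with $|w|\le M$, and put $\bar g=1+\ip w{\cdot-y}\in\mathcal K(y)$. By maximality, $\mathcal B_{\bar g}$ meets some $\mathcal B_{g_i}$. We place $g$ in the $i$-th cell. Lemma \ref{Lloc}(i), applied twice at a common element, gives $\|\cdot\|_{\bar g}\asymp\|\cdot\|_{g_i}$ and hence $\|\bar g-g_i\|_{g_i}\le C$. Lemma \ref{Lloc}(ii) gives the same relations between $g$ and $\bar g$.
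\end{proof}

\subsection{A preliminary lemma for empirical masses}

\begin{lemma}\label{Lchain}
Fix $\beta\le1/25$, $M\ge1$, $t\ge1$ and $s\in[1,2]$, and put
\[
\theta^2=\frac{\Gamma(\beta)+d\log M+t}{n\beta}.
\]
With probability at least $1-e^{-t}$, every $g\in\mathcal F(\beta,M)$ satisfies
\begin{equation}\label{hinge}
\mu_n(g_+)\le C\beta(1+\theta^2)
\end{equation}
and, if $\theta\le1/2$,
\begin{equation}\label{ind}
|\mu_n(g\ge s)-\mu(g\ge s)|\le C\beta\theta.
\end{equation}
\end{lemma}

\begin{proof}
Equip each cell of Lemma \ref{Lcell} with the norm of one of its elements. For $k\ge0$, take a $2^{-k}$-net in the cell with at most $(C2^k)^{d+1}$ points, and let $g_k$ be the net point nearest to $g$. Then $g_k\to g$ pointwise. Over all cells, there are at most $\exp(C(k+1)n\beta\theta^2)$ pairs $(g_k,g_{k+1})$. Below we apply Bernstein's inequality at step $k$ with failure probability $\exp(-C'(k+1)n\beta\theta^2)$, with $C'$ large. The total failure probability is then at most $e^{-t}$.

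Let $T_k=|g_{k+1}-g_k|\,\one\{\max(g_k,g_{k+1})\ge0\}$. By \eqref{back} and (F2), $\mu(T_k^m)\le m!\,\beta(C2^{-k})^m$ for $m\ge1$. Bernstein's inequality gives
\begin{equation}\label{Tk}
\mu_n(T_k)+\mu(T_k)\le C2^{-k}\beta\big(1+(k+1)\theta^2\big).
\end{equation}
Similarly, Lemma \ref{Lnorm}(i) gives $\mu_n((g_0)_+)\le C\beta(1+\theta^2)$. Since $|(g_{k+1})_+-(g_k)_+|\le T_k$, summation proves \eqref{hinge}.

Suppose $\theta\le1/2$. Let $\chi$ be the average of $\one\{\cdot\ge s'\}$ over $s'\in[s-\theta,s]$, or over $s'\in[s,s+\theta]$. These two functions bracket $\one\{\cdot\ge s\}$, and $|\mu(\chi(g))-\mu(g\ge s)|\le C\beta\theta$ by Lemma \ref{Lnorm}(i). So it suffices to bound $|(\mu_n-\mu)(\chi(g))|$ by $C\beta\theta$.

Put $Y_k=\chi(g_{k+1})-\chi(g_k)$, so that $|Y_k|\le\min(1,T_k/\theta)$. For $s'\ge0$,
\[
\mu(g_k\ge s'>g_{k+1})\le\mu(s'\le g_k\le s'+2^{-k/2})+\mu(T_k\ge2^{-k/2})\le C\beta2^{-k/2},
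\]
and the same holds with $g_k$ and $g_{k+1}$ exchanged. Hence $\mu(Y_k^2)\le C\beta2^{-k/2}$. Bernstein's inequality gives $|(\mu_n-\mu)(\chi(g_0))|\le C\beta\theta$ and
\[
|(\mu_n-\mu)(Y_k)|\le C\beta\big(2^{-k/4}\sqrt{k+1}\,\theta+(k+1)\theta^2\big).
\]
Use this for $k<J=\lceil2\log_2(1/\theta)\rceil$, and use \eqref{Tk} for $k\ge J$. The total is at most
\[
C\beta\big(\theta+J^2\theta^2+\theta^{-1}2^{-J}(1+J\theta^2)\big)\le C\beta\theta.\qedhere
\]
\end{proof}

\subsection{A preliminary construction for the lower bounds}

Let $d\ge3$, and write $x=(x_1,x_2,x'')$ with $x''\in\R^{d-2}$. For a unit vector $u$, set
\[
\psi_p(u)=\int_{\ip ux\ge0}p\,d\gamma,\qquad v=\frac{(u_1,u_2)}{\sqrt{2-u_1^2-u_2^2}}.
\]
Then $v$ ranges over the unit disc, and $(u_1,u_2)=v\sqrt{2/(1+|v|^2)}$.

Let $H_k$ be the monic Hermite polynomials. For $Z\sim\gamma$, their generating function shows that $\E[\prod_i H_{k_i}(Z_i)\mid\ip uZ]=H_k(\ip uZ)\prod_i u_i^{k_i}$, where $k=\sum_i k_i$. Therefore
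\begin{equation}\label{herm}
p(x)=\prod_iH_{k_i}(x_i)\quad\Longrightarrow\quad\psi_p(u)=c_k\prod_iu_i^{k_i},
\end{equation}
where $c_k=H_{k-1}(0)/\sqrt{2\pi}\ne0$ for odd $k$. After a change of variables, \eqref{herm} shows that
\[
p(x)=2H_j(\sqrt2x_1)H_k(\sqrt2x_2)e^{-(x_1^2+x_2^2)/2}\quad\Longrightarrow\quad\psi_p(u)=c_{j+k}v_1^jv_2^k.
\]
So every odd polynomial in $v$ equals $\psi_p$ for an odd Schwartz function $p(x_1,x_2)$ that does not depend on $d$.

Let $T(s)=T_9(0.98s)$, where $T_9$ is the Chebyshev polynomial. It is odd, and $|T|\le1$ on $[-1,1]$. On that interval it equals $-1$ at exactly four points $a_1,a_2>0>a_3,a_4$. These points are interior, have distinct absolute values, and satisfy $T''(a_j)>0$. Put
\[
J_+=\{1,3\},\qquad J_-=\{2,4\},\qquad\epsilon_j=\pm1\text{ for }j\in J_\pm,\qquad b_j=(\pi(1+a_j^2))^{-1/2}.
\]
Let $Q$ be an even polynomial with $Q(a_j)=\epsilon_jb_j$. Choose $p_0$ and $p_1$ as above, with
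\[
\psi_{p_0}=P(v):=T(v_1)(1-v_2^2),\qquad\psi_{p_1}=v_2Q(v_1).
\]
On the unit disc,
\begin{equation}\label{wells}
P(v)\ge-1+c\min_j|v-(a_j,0)|^2.
\end{equation}

For $J\subseteq\{1,2,3,4\}$, let $R_J$ be an odd polynomial such that $R_J(u_1)|u''|^2=-\one\{j\in J\}$ whenever $v=(a_j,0)$. Let $\omega$ be a unit vector of $\R^{d-2}$. By \eqref{herm}, $R_J(u_1)\ip\omega{u''}^2$ equals $\psi_p(u)$ for a function $p$ that is an odd polynomial in $x_1$ times $H_2(\ip\omega{x''})$. Approximate both factors in $L^2(\gamma)$ by smooth compactly supported functions: an odd function $r_J$, and an even function $k$ with Gaussian mean zero. We obtain $p_{J,\omega}(x)=r_J(x_1)k(\ip\omega{x''})$ such that, for all unit $u$,
\begin{equation}\label{spike}
\big|\psi_{p_{J,\omega}}(u)-R_J(u_1)\ip\omega{u''}^2\big|\le10^{-3}.
\end{equation}
For $\tau,\kappa\in[0,1]$ and $\sigma>0$, define
\[
\bar\mu=(1+\sigma p_0+\sigma\tau p_1)\gamma,\qquad\mu_{J,\omega}=\bar\mu+\sigma\kappa\,p_{J,\omega}\gamma.
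\]
For $\lambda\in(0,1]$ and a measure $\nu$, write $\nu^\lambda=\lambda\nu+(1-\lambda)\delta_0$.

\begin{lemma}\label{Lgauss}
There are absolute constants $\sigma_0\in(0,1/6)$ and $c_1>0$ such that the following hold for $\sigma\le\sigma_0$.
\begin{enumerate}
\item[(i)] Each measure $\nu=(1+\sigma p)\gamma$ among $\bar\mu$ and the $\mu_{J,\omega}$ lies in $\mathcal L_d$ and has $|\sigma p|\le1/2$. For unit $u$,
\[
\nu(\ip u\cdot\ge s)=\frac12+\sigma\psi_p(u)-\frac s{\sqrt{2\pi}}+O(s^2),
\]
with an absolute implied constant.
\item[(ii)] If $\kappa\le c_1\sqrt{d/(\lambda n)}$, the total variation distance between $(\bar\mu^\lambda)^{\otimes n}$ and the average of $(\mu_{J,\omega}^\lambda)^{\otimes n}$ over uniform $\omega$ is at most $1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $p$, its gradient and its Hessian are bounded by absolute constants. So $\nu$ is log-concave for small $\sigma$. As $p$ is odd, $\nu$ has mass $1$ and second moment matrix $I$. Each marginal density is Lipschitz and, again by oddness, equals $1/\sqrt{2\pi}$ at $0$. This proves (i).

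Let $\Lambda_\omega$ be the density of $\mu^\lambda_{J,\omega}$ with respect to $\bar\mu^\lambda$. Under $\bar\mu$, the vector $x''$ is standard Gaussian and independent of $(x_1,x_2)$. The Hermite expansion of $k$ contains only even degrees, starting at $2$. Hence
\[
1\le\int\Lambda_\omega\Lambda_{\omega'}\,d\bar\mu^\lambda\le1+C\lambda\kappa^2\ip\omega{\omega'}^2.
\]
For independent uniform $\omega,\omega'$, the even moments of $\ip\omega{\omega'}$ are at most those of $N(0,1/(d-2))$. So the chi-square divergence of the mixture is at most
\[
\E e^{Cn\lambda\kappa^2\ip\omega{\omega'}^2}-1\le\Big(1-\frac{2Cn\lambda\kappa^2}{d-2}\Big)^{-1/2}-1\le\frac14
\]
when $c_1$ is small. The total variation distance is at most half its square root.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Proposition \ref{P}]
By affine equivariance we may assume that $\mu$ is isotropic. By \eqref{basic}, $G_\mu(\beta)\subseteq B(0,C)$. This gives the diameter bound for $\beta\le1/4$, since $\alpha_\mu^*\ge1/e$. For $\beta\ge1/4$, the set $G_\mu(\beta)$ contains a segment of half-length $h\le1/16$ with $h\ge c\operatorname{diam}G_\mu(\beta)$. Lemma \ref{Lmid} gives $\alpha^*_\mu\ge\beta+ch^2$.

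For the last claim, let $x\in G_\mu(\beta)$ and
\[
\lambda=\frac{\log(\beta'/\beta)}{\log(\alpha_\mu^*/\beta)}\le C\,\frac{\beta'-\beta}{\alpha^*_\mu-\beta}.
\]
By log-concavity of the depth, $x+\lambda(m_\mu-x)\in G_\mu(\beta')$. This point is within $\lambda\operatorname{diam}G_\mu(\beta)$ of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $a=0$, so that $q_u\ge r$ for unit $u$. Assumption \ref{A1} gives $Lz\le\alpha$. Apply (F5) with $p=\alpha$ and $\theta=Lz/(3\alpha)$. On the resulting event, for all unit $u$,
\[
\mu_n(\ip u\cdot\ge q_u+z)\le\alpha-\tfrac23Lz<\alpha,\qquad\mu_n(\ip u\cdot\ge q_u-z)\ge(1-\theta)(\alpha+Lz)>\alpha.
\]
So each empirical quantile is within $z\le(z/r)q_u$ of $q_u$. Applying \eqref{rep} to $\mu$ and to $\mu_n$, we get
\[
(1-z/r)G_\mu\subseteq G_{\mu_n}(\alpha)\subseteq(1+z/r)G_\mu.
\]
The claim follows, since $G_\mu\subseteq B(0,R)$.
\end{proof}

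\begin{proof}[Proof of Theorem \ref{T2}]
By affine equivariance we may assume that $\mu$ is isotropic. By (F5), with probability at least $1-e^{-t-1}$,
\begin{equation}\label{vc}
\sup|D_{\mu_n}-D|\le\zeta:=C\eta\le1/200.
\end{equation}
We work on this event.

\emph{Step 1: levels $\alpha>1/50$.} We have $\alpha^*_{\mu_n}\ge\alpha_\mu^*-\zeta$, so $\hat G\subseteq G_\mu(\alpha-2\zeta)$. If $\alpha+\zeta\le\alpha^*_\mu$, then $G_\mu(\alpha+\zeta)\subseteq\hat G$, and the second bound of Proposition \ref{P} gives the result. Otherwise $\hat G$ and $G_\mu$ are nonempty subsets of $G_\mu(\alpha-2\zeta)$, whose diameter is at most $C\sqrt\zeta$. This again gives the result.

\emph{Step 2: a good event for $\alpha\le1/50$.} It suffices to show that $\dH(G_{\mu_n}(\alpha),G_\mu)\le\delta:=K\eta$. Here $K\ge1$ is a large absolute constant, and the constant $c$ in $\eta\le c$ is chosen last. For $i,j\ge0$, put $\rho_i=2^i\delta/4$ and $\beta_j=2^j\alpha$, keeping only $\beta_j\le1/25$. Apply Lemma \ref{Lchain} to $\mathcal F(\beta_j,2^i)$, with $t+i+j+3$ in place of $t$, for both $s=1$ and $s=1+\min(\rho_i,1)$. Together with \eqref{vc}, all the conclusions hold with probability at least $1-e^{-t}$. The corresponding parameters satisfy
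\begin{equation}\label{theta}
\theta_{ij}^2\le C\eta^2(1+i+j)2^{-j},\qquad\text{hence}\qquad\theta_{ij}\le C\eta2^i\le C\rho_i/K.
\end{equation}
Given $w$ with $|w|\ge1/4$, let $i(w)$ be the least $i\ge0$ with $|w|\le2^i$. Then $\delta|w|\ge\rho_{i(w)}$.

\emph{Step 3: every $x\in G_\mu$ is within $\delta$ of $G_{\mu_n}(\alpha)$.} Let $y$ maximize $D$ on $B(x,\delta)$. We show that $D_{\mu_n}(y)\ge\alpha$. If $D(y)\ge1/25$, this follows from \eqref{vc}. Otherwise, optimality provides $w\in\partial\phi(y)$ with $\ip w{z-y}\ge0$ for all $z\in B(x,\delta)$. Thus $\ip w{x-y}\ge\delta|w|$. By Lemma \ref{Lnorm}(ii), $i=i(w)$ is defined, and the subgradient inequality gives
\[
D(y)\ge D(x)e^{\delta|w|}\ge\alpha e^{\rho_i}.
\]
Choose $j$ with $\beta_j\le D(y)<2\beta_j$. Then $2^{j+1}\ge\rho_i$, so $i\le j+3+\log_2(1/\eta)$. By \eqref{theta}, $\theta_{ij}^2\le C\eta^2\log(e/\eta)$, which is as small as we wish. Hence \eqref{ind} applies. For some $\theta=C\theta_{ij}\le1/2$,
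\[
|\mu_n(H)-\mu(H)|\le\theta D(y)\qquad\text{whenever }y\in\partial H\text{ and }\mu(H)\le3D(y).
\]

Now suppose that $y\in\partial H$ and $\mu(H)>3D(y)$, and let $H_0$ be minimal at $y$. If $H$ is opposite to $H_0$, then $\mu_n(H)\ge1-\mu_n(H_0)\ge D(y)$. If not, rotating $H_0$ towards $H$ about $y$ gives a halfspace $H'\subseteq H\cup H_0$ with $y\in\partial H'$ and $\mu(H')=3D(y)$. Then
\[
\mu_n(H)\ge\mu_n(H')-\mu_n(H_0)\ge(2-2\theta)D(y)\ge D(y).
\]
Altogether, $D_{\mu_n}(y)\ge(1-\theta)D(y)\ge\alpha e^{\rho_i-2\theta}$. By \eqref{theta}, this is at least $\alpha$ when $K$ is large.

\emph{Step 4: no point $x$ at distance more than $\delta$ from $G_\mu$ lies in $G_{\mu_n}(\alpha)$.} Let $y$ be the projection of $x$ on $G_\mu$. Then $D(y)=\alpha<\alpha_\mu^*$, so the normal cone of $G_\mu$ at $y$ is generated by $\partial\phi(y)$. Take $w\in\partial\phi(y)$ in the direction of $x-y$, and put $i=i(w)$. By Lemma \ref{Lnorm}(ii), some $g=g_H$ with $H$ minimal at $y$ satisfies
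\[
g(x)\ge1+\ip w{x-y}\ge1+\rho_i.
\]
Moreover, $g\in\mathcal F(\alpha,2^i)$. It suffices to show that $\mu_n(g\ge1+\rho_i)<\alpha$. Let $K'$ be a large absolute constant.

If $\rho_i\ge K'$, note that $\theta_{i0}^2\le C\eta^22^i\le C\eta\rho_i$. Markov's inequality and \eqref{hinge} give
\[
\mu_n(g\ge1+\rho_i)\le C\alpha(1/K'+\eta)<\alpha.
\]
If $\rho_i<K'$, then $2^i\le4K'/\eta$, so $\theta_{i0}$ is as small as we wish. Put $\rho=\min(\rho_i,1)$. By \eqref{ind} and Lemma \ref{Lnorm}(i),
\[
\mu_n(g\ge1+\rho)\le\alpha(e^{-\rho}+C\theta_{i0})\le\alpha(1-\rho/2+C\theta_{i0}).
\]
By \eqref{theta} and the smallness of $\theta_{i0}$, we have $C\theta_{i0}<\rho/2$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Put $\ell=\log(1/\alpha)$. Let $(V,Y_0)\in\R\times\R^{d-1}$ have density proportional to
\[
\exp\big(-|x_1|-\sqrt{x_1^2+d|y|^2}\,\big).
\]
Let $Y$ be $Y_0$ plus an independent standard Gaussian vector, and let $\nu$ be the law of $(V,Y)$. It is even and log-concave, and its log-density is $2$-Lipschitz in $x_1$. The identity $\sqrt{2\pi}\,e^{-|s|}=\int_0^\infty w^{-1/2}e^{-s^2/(2w)-w/2}dw$ lets us adjoin a variable $W$ such that:
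\begin{itemize}
\item given $(V,W)$, the vector $Y$ is $N(0,(1+W/d)I)$;
\item given $W$, the density of $V$ is proportional to $e^{-|s|-s^2/(2W)}$;
\item the law of $W$ is $\chi^2_{d+1}$ reweighted by a decreasing function.
\end{itemize}
So $W$ is stochastically smaller than $\chi_{d+1}^2$. Given $W$, the variable $|V|$ is stochastically smaller than both a standard exponential and $|N(0,W)|$. In particular, the covariance of $\nu$ has norm at most $3$.

For a unit vector $\omega\in\R^{d-1}$, let $\xi_\omega=V+\ip\omega Y$. Its law does not depend on $\omega$. It is even and log-concave, with variance at most $5$ and a $2$-Lipschitz log-density. Hence its hazard rate lies in $[c,2]$ on $[0,\infty)$.

\emph{Step 1: the alternatives.} For a small $\kappa>0$, define
\[
\Psi_\omega=(|\xi_\omega|-q)_+,\qquad\nu_\omega=A^{-1}e^{-\kappa\Psi_\omega}\nu.
\]
Here $A\in[1/2,1]$ is the normalizing constant, and $q>0$ is chosen so that $\nu_\omega(\xi_\omega\ge q)=\alpha$. Neither $A$ nor $q$ depends on $\omega$. The measures $\nu_\omega$ are even and log-concave, with covariance of norm at most $6$. The bounds on the hazard rate give
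\[
\alpha\le\nu(\xi_\omega\ge q)\le(1+C\kappa)\alpha\le2/5,\qquad q\asymp\ell,
\]
and
\[
\mathrm{KL}(\nu_\omega\|\nu)\le\chi^2(\nu_\omega\|\nu)\le4\kappa^2\nu(\Psi_\omega^2)\le C\kappa^2\alpha.
\]
Let $\vartheta_0=\frac1{32}(1+\ell/d)^{-1/2}$. Pack a ball of radius $1/\sqrt2$ in $\R^{d-2}$ and lift it to the sphere. This gives $N\ge(16\sqrt{1+\ell/d})^{d-2}$ directions with mutual angles in $[\vartheta_0,\pi/2]$. Thus $N\ge16$ and $\log N\ge c\Gamma(\alpha)$.

\emph{Step 2: the caps differ.} Let $\omega,\omega'$ be two of these directions, at angle $\vartheta$. We claim that
\begin{equation}\label{caps}
\nu(\xi_\omega\ge q,\ |\xi_{\omega'}|<q)\ge c\alpha.
\end{equation}
Put $U=\ip\omega Y$, and condition on $\xi_\omega\ge q$. By reflection of signs, $\{V\ge0,U\ge0\}$ has conditional probability at least $1/3$. Each of the events
\[
\xi_\omega>q+C,\qquad W>C(d+\ell),\qquad1+W/d<c(1+\ell/d)
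\]
has conditional probability at most $1/12$. For the first, use the hazard rate, and for the second, the chi-square tail. For the third, fix a small $c'>0$. If $c'\ell<1$, the event is empty for small $c$. Otherwise it implies $W\le c'\ell$, and Gaussian tail bounds for $V$ and $U$ give
\[
\PP[\xi_\omega\ge q,\ W\le c'\ell]\le2e^{-q^2/(16c'\ell)}\le\alpha/12.
\]
So, with conditional probability at least $1/12$, we have $V,U\ge0$ and none of the three events occurs. In that case $\xi_{\omega'}=m+sZ$, where $Z$ is standard normal and independent of $(V,U,W)$, and
\[
m=V+U\cos\vartheta\in[0,q+C],\qquad s=\sin\vartheta\sqrt{1+W/d}\in[c,Cq].
\]
For such $m$ and $s$, we have $\PP[|m+sZ|<q]\ge c$. This proves \eqref{caps}.

\emph{Step 3: the level sets differ.} Under $\nu$, the density of $\xi_\omega$ is at most $C\alpha$ on $[q,\infty)$. So $\Psi_\omega\ge c$ on at least half of the event in \eqref{caps}. Since $\Psi_{\omega'}=0$ on $\{|\xi_{\omega'}|<q\}$,
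\[
\nu_{\omega'}(|\xi_{\omega'}|<q)-\nu_\omega(|\xi_{\omega'}|<q)=A^{-1}\nu\big((1-e^{-\kappa\Psi_\omega})\one\{|\xi_{\omega'}|<q\}\big)\ge c\kappa\alpha.
\]
By symmetry, $\nu_\omega(\xi_{\omega'}\ge q)\ge(1+c\kappa)\alpha$. The log-density of $\nu_\omega$ is $3$-Lipschitz in $x_1$, so the hazard rate of $\xi_{\omega'}$ under $\nu_\omega$ is at most $3$. The quantile $q_{(1,\omega')}$ is therefore at least $q+c\kappa$ under $\nu_\omega$, while it equals $q$ under $\nu_{\omega'}$. By \eqref{dupin}, $\dH(G_{\nu_\omega},G_{\nu_{\omega'}})\ge c\kappa$.

Take $\kappa=c\sqrt{\Gamma(\alpha)/(n\alpha)}$, with $c$ so small that $n\,\mathrm{KL}(\nu_\omega\|\nu)\le\frac14\log N$. By Fano's inequality, any test among the $\nu_\omega$ errs with average probability at least $1/2$. Rescaling by $1/\sqrt6$ puts these measures in $\mathcal L_d$ and proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii) and (iv)]
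Let $\alpha_0=1/2-\sigma_0$. In Lemma \ref{Lgauss}, take $\tau=0$, $J=\{1,2,3,4\}$ and $\sigma=\sigma_0-2\Delta$, where $C\kappa\le\Delta\le c$. Write $\mu_\omega=\mu_{J,\omega}$. For $\nu=\bar\mu$ or $\mu_\omega$, write $G_\nu=G_\nu(\alpha_0)$.

The halfspaces minimal for $\bar\mu$ at $0$ have mass $1/2-\sigma$. Their normals contain $0$ in their convex hull, so these halfspaces cover $\R^d$. Hence $m_{\bar\mu}=0$ and $\alpha^*_{\bar\mu}=\alpha_0+2\Delta$. Also, $\mu_\omega$ and $\bar\mu$ differ by at most $\Delta$ on every set, and both have marginal densities at most $1$. With Proposition \ref{P}, this gives, for $\nu=\bar\mu$ and $\nu=\mu_\omega$,
\begin{equation}\label{balls}
D_\nu(0)\ge\alpha_0+\Delta,\qquad B(0,\Delta)\subseteq G_\nu\subseteq B(0,C\sqrt\Delta).
\end{equation}

Let $h(\beta)=\max\{x_2:x\in G_{\bar\mu}(\beta)\}$, which is a concave function of $\log\beta$. For every unit $u$,
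\[
\bar\mu(\ip u{\cdot-se_2}\ge0)\ge\tfrac12-\sigma(1-v_2^2)-C|sv_2|\ge\alpha^*_{\bar\mu}-Cs^2.
\]
Thus $h(\beta)\ge c\sqrt{\alpha_{\bar\mu}^*-\beta}$. On the other hand, $h(\alpha_0)\le C\sqrt\Delta$. So $h(\alpha_0-K\Delta)-h(\alpha_0)\ge\sqrt\Delta$ for a large absolute constant $K$. By concavity,
\begin{equation}\label{slope}
h(\alpha_0)-h(\alpha_0+\sigma\kappa/2)\ge c\kappa/\sqrt\Delta.
\end{equation}

Now let $x\in G_{\mu_\omega}$. Since $\mu_\omega$ is invariant under $x''\mapsto-x''$, the point $\bar x=(x_1,x_2,0)$ also lies in $G_{\mu_\omega}$. Let $H=\{\ip u{\cdot-\bar x}\ge0\}$ be minimal for $\bar\mu$ at $\bar x$. Since $\bar\mu$ is rotation invariant in $x''$, we may take $u''\in\R\omega$. We have $\bar\mu(H)\le1/2-\sigma$ and $|\bar x|\le C\sqrt\Delta$, so $P(v)\le-1+C\sqrt\Delta$. By \eqref{wells}, $v$ is within $C\Delta^{1/4}$ of some $(a_j,0)$. Then \eqref{spike} gives $\int_Hp_{J,\omega}\,d\gamma\le-1/2$ for small $\Delta$. Therefore
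\[
D_{\bar\mu}(\bar x)=\bar\mu(H)\ge\mu_\omega(H)+\sigma\kappa/2\ge\alpha_0+\sigma\kappa/2.
\]
By \eqref{slope}, for every $\omega$,
\begin{equation}\label{sep}
\max_{x\in G_{\mu_\omega}}x_2\le\max_{x\in G_{\bar\mu}}x_2-c\kappa/\sqrt\Delta.
\end{equation}
An estimator with Hausdorff error below half this gap tests $\bar\mu$ against the family $(\mu_\omega)$. By Lemma \ref{Lgauss}(ii) with $\lambda=1$, the two error probabilities of such a test sum to at least $3/4$ when $\kappa=c\sqrt{d/n}$. This proves (ii) for $\Delta\ge C\kappa$. For smaller $\Delta$, apply this case with $\Delta=C\kappa$.

For (iv), take $\lambda=\alpha/\alpha_0$ and use the measures $\bar\mu^\lambda$ and $\mu_\omega^\lambda$. By \eqref{balls}, the quantiles $q_u$ of $\bar\mu$ and $\mu_\omega$ at level $\alpha_0$ lie in $[\Delta,C]$ for unit $u$. So they are also the quantiles of $\bar\mu^\lambda$ and $\mu_\omega^\lambda$ at level $\alpha$, and the level sets agree by \eqref{rep}. Within $\Delta/2$ of these quantiles, the new marginals have no atom and have density at least $c\lambda$. Hence the hypotheses of \cite{Brunel} hold with
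\[
r=\Delta,\qquad R=C\sqrt\Delta,\qquad\varepsilon=\Delta/2,\qquad L=c\lambda.
\]
Choose $\Delta$ so that $R/r=\rho$, and put $\kappa=c_1\sqrt{d/(\lambda n)}$. The condition on $n$ ensures that $C\kappa\le\Delta$. By \eqref{sep} and Lemma \ref{Lgauss}(ii), the risk is at least
\[
\frac{c\kappa}{\sqrt\Delta}\asymp\frac R{rL}\sqrt{\frac{\alpha d}n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
In Lemma \ref{Lgauss}, take $\sigma=\sigma_0$ and $\kappa=\tau^2=c\sqrt{d/n}$, with $c$ small. For $|s|\le1$, consider the halfspace $\{\ip u{\cdot-\sigma\tau se_2}\ge0\}$. Its mass under $\mu_{J,\omega}$ is $1/2+\sigma\Phi_s(u)$, where
\[
\Phi_s(u)=P(v)+\tau v_2\Big(Q(v_1)-\frac s{\sqrt{\pi(1+|v|^2)}}\Big)+\tau^2\psi_{p_{J,\omega}}(u)+O(\tau^2v_2^2).
\]
By \eqref{wells}, $\Phi_s(u)\ge-1$ unless $|v-(a_j,0)|\le C\tau$ for some $j$. In that case, Taylor's formula and \eqref{spike} give
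\[
\Phi_s(u)=-1+\tfrac12T''(a_j)(v_1-a_j)^2+v_2^2+\tau b_j(\epsilon_j-s)v_2-\tau^2\frac{\ip\omega{u''}^2}{|u''|^2}\one\{j\in J\}+E,
\]
with $|E|\le10^{-3}\tau^2+C\tau^3\le0.002\,\tau^2$. Recall that $1/(2\pi)\le b_j^2\le1/\pi$.

Let $J=J_+$ and $s=1$. For $j\in J_+$ the linear term vanishes. For $j\in J_-$ the terms in $v_2$ sum to at least $-\tau^2b_j^2$, and the indicator vanishes. Hence
\[
\Phi_1(u)\ge-1-1.002\,\tau^2\qquad\text{for all }u.
\]
Next let $s=1/2$, and consider the four normals with $j\in J_+$, $v=(a_j,-\tau b_j/4)$ and $u''=\pm|u''|\omega$. For each of them,
\[
\Phi_{1/2}(u)\le-1-\tau^2(1+b_j^2/16-0.002)\le-1-1.007\,\tau^2.
\]
These normals have $u_2<0$, and their first coordinates take both signs. So $-e_2$ is a positive combination of them, and the four halfspaces cover $\{x_2\le\sigma\tau/2\}$. Every point of that region is therefore strictly less deep than $\sigma\tau e_2$. Thus the median of $\mu_{J_+,\omega}$ has second coordinate greater than $\sigma\tau/2$.

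The same argument, with $s=-1$ and $s=-1/2$, shows that the median of $\mu_{J_-,\omega}$ has second coordinate less than $-\sigma\tau/2$. By Lemma \ref{Lgauss}(ii), the two mixtures over $\omega$ of the laws of the sample are within total variation $1/2$ of each other. So, under one of these measures, any estimator errs by at least $\sigma\tau/2\asymp(d/n)^{1/4}$ with probability at least $1/4$.
\end{proof}

\end{document}
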